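\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[2]{\left\langle#1, #2\right\rangle}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\begin{document}

\title{Improved bounds on the number of triangles in $K_{1,2,2}$-free graphs}
\author{Claude}
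\date{Autonomous unpublished manuscript}

\begin{abstract}
    We show that, for all large $n$, some tripartite graph on $n$ vertices has at least $n^{2.0009}$ triangles and no copy of the $4$-wheel $K_{1,2,2}$. The best previous exponent, due to Goenka, was $2.0002$. We keep his lattice and prove a more accurate count of the triples of lattice points that give triangles, which lets the construction run in much smaller balls. We also sharpen the upper bound of Calbet and Goenka to $\ex(n,K_3,K_{1,2,2}) = o(n^{5/2}/\sqrt{\log n})$. The correct exponent remains unknown.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $T$ and $H$, the generalised Tur\'an number $\ex(n,T,H)$ is the largest number of copies of $T$ in an $n$-vertex graph with no copy of $H$. Its general study was begun by Alon and Shikhelman~\cite{AS}, and the many results since then are surveyed in~\cite{GP}. This note concerns the case where $T$ is a triangle and $H$ is the $4$-wheel $W_4 = K_{1,2,2}$. A graph is $W_4$-free exactly when no vertex has a $4$-cycle in its neighbourhood.

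A $C_4$-free graph on $n$ vertices has $O(n^{3/2})$ edges, so $\ex(n,K_3,W_4) = O(n^{5/2})$. Mubayi and Mukherjee~\cite{MM} used the triangle removal lemma to replace this by $o(n^{5/2})$; see~\cite{CG} for independent proofs. Calbet and Goenka~\cite{CG} then obtained $O(n^{5/2}/\sqrt{\log n})$ by an elementary argument. Only quadratic lower bounds were known until Goenka~\cite{Goe} recently proved that $\ex(n,K_3,W_4) \ge n^{2.0002}$ for large $n$. Our main result multiplies the excess of this exponent over $2$ by $4.5$.

\begin{theorem}
\label{thm:main}
    If $n$ is large enough, then some tripartite $W_4$-free graph on $n$ vertices has at least $n^{2.0009}$ triangles. In particular, $\ex(n,K_3,W_4) = \Omega(n^{2.0009})$.
\end{theorem}

The two applications in~\cite{Goe} improve accordingly. The Tur\'an number of the $3$-uniform expansion of $W_4$, which Kostochka, Mubayi and Verstra\"ete~\cite{KMV} asked about, is $\Omega(n^{2.0009})$. The counterexample to Tsai's induced double Tur\'an conjecture given in~\cite{Goe} can be taken to have $\Omega(n^{2.0009})$ edges in total.

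We also make a small improvement at the other end, by combining the argument of~\cite{CG} with the removal lemma.

\begin{theorem}
\label{thm:upper}
    We have $\ex(n,K_3,W_4) = o\bigl(n^{5/2}/\sqrt{\log n}\bigr)$.
\end{theorem}

These results fall well short of determining the exponent. In particular, we have not been able to decide whether $\ex(n,K_3,W_4) = n^{5/2-o(1)}$.

The lattice and the edge labelling behind Theorem~\ref{thm:main} are those of~\cite{Goe}. The vertices are lattice points in three balls in $\R^{2k}$, and the triangles are triples whose sum lies in a Sidon set of shortest vectors. What is new is the count of these triples. For balls of radius $M\sqrt{k}$, the count in~\cite{Goe} loses a factor $(1-10/M)^{4k}$. This has two causes: real points are rounded to the lattice, and the three vertices sum to a nonzero vector $s$. The construction gains only $(9/(4\sqrt5))^k \approx 1.0062^k$ over the square of the size of a vertex class, so $M$ has to be very large. Even the best choice of $M$ in that estimate gives an exponent below $2.00024$.

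We avoid rounding by translating the balls at random, and we control the number of vertices in every translate by Poisson summation. We then use the fact that a typical point of a high-dimensional ball is almost orthogonal to $s$, so that $s$ affects the count only to second order. The loss becomes $e^{-O(k/M^2)}$, and $M$ can be reduced from $10^5$ to about $9$ in the normalisation of~\cite{Goe}. The individual tools are standard. Random translations appear in the work of Green and Wolf~\cite{GW} on Behrend's construction, and Gaussian bounds on the number of lattice points in a ball appear in the work of Mazo and Odlyzko~\cite{MO}.

Section~\ref{sec:sidon} recalls the lattice, with proofs. Section~\ref{sec:count} contains the counting estimates, and Section~\ref{sec:proof} proves both theorems.

\vspace{4pt}
\paragraph{\textbf{Notation.}} We identify $\C^k$ with $\R^{2k}$, with the Euclidean norm $\norm{\cdot}$ and the real inner product $\inner{\cdot}{\cdot}$. The closed ball of radius $R$ about the origin is $B_R$, and $\vol$ is Lebesgue measure. Logarithms are natural unless a base is shown. The relation $A \asymp B$ means that $A/B$ lies between two positive absolute constants. We write $t(G)$ for the number of triangles in $G$.

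\section{The lattice and its Sidon set}
\label{sec:sidon}

A set $S \subseteq \R^{2k}$ is \emph{Sidon} if $s_1+s_2 = s_3+s_4$ with all $s_i \in S$ forces $s_1 \in \{s_3,s_4\}$. A subspace $\cC \subseteq \F_3^k$ is an \emph{intersecting code} if no two of its nonzero vectors have disjoint supports. We write $\det\Lambda$ for the covolume of a lattice $\Lambda$, and $\Gamma_{\min}$ for the set of vectors of least norm in a translate $\Gamma$ of $\Lambda$.

Both lemmas of this section are taken from~\cite[Section~2]{Goe}. The first is the classical random-coding bound, attributed there to Sagalovich.

\begin{lemma}
\label{lem:code}
    For every $k \in \N$ there is an intersecting code $\cC \subseteq \F_3^k$ with $|\cC| \asymp (3/\sqrt5)^k$.
\end{lemma}

\begin{proof}
    Let $m = \lceil \frac{k}{2}\log_3 5 \rceil$, so that $m \le k$, and let $H$ be a uniformly random $m \times k$ matrix over $\F_3$. There are fewer than $5^k$ ordered pairs of nonzero vectors with disjoint supports. Each such pair is linearly independent, so it lies in $\ker H$ with probability $3^{-2m} \le 5^{-k}$. Hence $\ker H$ is intersecting for some $H$. Let $\cC$ be a subspace of this kernel of dimension $k-m$.
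\end{proof}

We describe the lattice using the Eisenstein integers $\cE = \Z[\omega]$, where $\omega = e^{2\pi i/3}$. It is the lattice of~\cite{Goe}, rotated and scaled by $\sqrt3$. Note that $\norm{x}^2$ and $2\inner{x}{y}$ are integers for all $x,y \in \cE^k$.

\begin{lemma}
\label{lem:lattice}
    For every $k \in \N$ there are a lattice $\Lambda$ with $(3\cE)^k \subseteq \Lambda \subseteq \cE^k$ and a translate $\Gamma \subseteq \cE^k$ of $\Lambda$ such that the following hold.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $\det\Lambda \asymp (3\sqrt{15}/2)^k$.
        \item The least squared norm of a vector in $\Gamma$ is $k$.
        \item $\Gamma_{\min}$ is Sidon and $|\Gamma_{\min}| \asymp (3/\sqrt5)^k$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Put $\theta = \omega-1$. Then $\cE/\theta\cE \cong \F_3$ and $\theta^2\cE = 3\cE$. The map $\psi \colon \theta\cE \to \F_3$ given by $\psi(\theta\alpha) = \alpha \bmod \theta$ is a surjective homomorphism with kernel $3\cE$, and $\psi(\omega^j-1) = j$ for $j = 0,1,2$. Take $\cC$ from Lemma~\ref{lem:code} and set
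    \begin{equation*}
        \Lambda = \bigl\{\lambda \in (\theta\cE)^k : (\psi(\lambda_1),\dots,\psi(\lambda_k)) \in \cC\bigr\}, \qquad \Gamma = (1,\dots,1) + \Lambda.
    \end{equation*}
    The lattice $(3\cE)^k$ has covolume $(9\sqrt3/2)^k$ and index $|\cC|$ in $\Lambda$, which gives (a).

    Every coordinate of a vector in $\Gamma$ is an Eisenstein integer congruent to $1$ modulo $\theta$. Such an integer has modulus at least $1$, with equality only for $1,\omega,\omega^2$. This gives (b), and also
    \begin{equation*}
        \Gamma_{\min} = \{(\omega^{c_1},\dots,\omega^{c_k}) : c \in \cC\}.
    \end{equation*}
    In particular $|\Gamma_{\min}| = |\cC|$. Suppose that $s_1+s_2 = s_3+s_4$ in $\Gamma_{\min}$, and let $c^{(1)},\dots,c^{(4)}$ be the corresponding codewords. A sum of two cube roots of unity determines its summands up to order. So in each coordinate $c^{(1)}$ agrees with $c^{(3)}$ or with $c^{(4)}$. The codewords $c^{(1)}-c^{(3)}$ and $c^{(1)}-c^{(4)}$ therefore have disjoint supports, and one of them is zero. Hence $s_1 \in \{s_3,s_4\}$.
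\end{proof}

\section{Counting lattice points and triples}
\label{sec:count}

Throughout this section, $\Lambda$ and $\Gamma$ are given by Lemma~\ref{lem:lattice}, and
\begin{equation*}
    v = 120, \qquad w = v + \frac{1}{18}, \qquad \eta = 10^{-100}, \qquad R = \bigl(2wk + 8w\sqrt{k}\bigr)^{1/2}.
\end{equation*}
We first show that no translate of $\Lambda$ has many more points in $B_R$ than the volume predicts.

\begin{lemma}
\label{lem:points}
    For every $a \in \R^{2k}$,
    \begin{equation*}
        |(\Lambda+a) \cap B_R| \le e^{4\sqrt{k}}\,\frac{\bigl(2\pi e w(1+\eta)\bigr)^k}{\det\Lambda}.
    \end{equation*}
\end{lemma}

\begin{proof}
    The lattice dual to $3\cE$ is $\frac{2i}{3\sqrt3}\cE$, and the Fourier transform of $e^{-|x|^2/(2w)}$ on $\R^2$ is $2\pi w\, e^{-2\pi^2 w|\xi|^2}$. By Poisson summation, for every $c \in \C$,
    \begin{equation*}
        \sum_{x \in 3\cE + c} e^{-|x|^2/(2w)} \le \frac{2\pi w}{\det(3\cE)} \sum_{\alpha \in \cE} e^{-8\pi^2 w|\alpha|^2/27}.
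    \end{equation*}
    If $\alpha = p+q\omega$ has $|\alpha|^2 = p^2-pq+q^2 = j \ge 1$, then $|p|,|q| \le 2\sqrt{j}$. So there are at most $25j$ such $\alpha$. Since $8\pi^2w/27 > 300$, the sum on the right is at most $1 + \sum_{j \ge 1} 25j\,e^{-300j} < 1+\eta$.

    The set $\Lambda+a$ is a union of $\det(3\cE)^k/\det\Lambda$ translates of $(3\cE)^k$, and on each of these the Gaussian sum factors over the $k$ coordinates. Therefore
    \begin{equation*}
        |(\Lambda+a) \cap B_R| \le e^{R^2/(2w)} \sum_{x \in \Lambda+a} e^{-\norm{x}^2/(2w)} \le e^{R^2/(2w)}\,\frac{\bigl(2\pi w(1+\eta)\bigr)^k}{\det\Lambda}.
    \end{equation*}
    Finally, $R^2/(2w) = k + 4\sqrt{k}$.
\end{proof}

Next we estimate the volume of the set of triples in $B_R$ with a given sum. The point is that this sum has norm $\sqrt{k}$, yet it costs only the difference $1/18$ between $v$ and $w$.

\begin{lemma}
\label{lem:volume}
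    Let $s \in \R^{2k}$ satisfy $\norm{s}^2 = k$, and let
    \begin{equation*}
        P_s = \{(x,y) \in \R^{2k} \times \R^{2k} : x,\ y,\ s-x-y \in B_R\}.
    \end{equation*}
    Then $\vol(P_s) \ge \frac12 e^{-9\sqrt{k}} (\sqrt3\,\pi e v)^{2k}$.
\end{lemma}

\begin{proof}
    Let $(g_1,g_2)$ be a centred Gaussian vector in $\R^{2k} \times \R^{2k}$ whose $2k$ coordinate pairs are independent, each with covariance matrix
    \begin{equation*}
        v\begin{pmatrix} 1 & -1/2 \\ -1/2 & 1 \end{pmatrix}.
    \end{equation*}
    Put $g_3 = -g_1-g_2$. Each $g_i$ has distribution $N(0,vI_{2k})$, and the density of $(g_1,g_2)$ is
    \begin{equation*}
        \varphi(g_1,g_2) = (\sqrt3\,\pi v)^{-2k} \exp\left(-\frac{\norm{g_1}^2+\norm{g_2}^2+\norm{g_3}^2}{3v}\right).
    \end{equation*}
    The variable $\norm{g_i}^2$ has mean $2vk$ and variance $4v^2k$. The variable $\norm{g_i+s/3}^2$ has mean $2vk+k/9 = 2wk$ and variance $4v^2k+4vk/9$. Both variances are at most $4w^2k$. By Chebyshev's inequality, each of these six variables is further than $8w\sqrt{k}$ from its mean with probability at most $1/16$. Hence the set $Q$ of pairs $(g_1,g_2)$ satisfying
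    \begin{equation*}
        \norm{g_i+s/3}^2 \le R^2 \qquad \text{and} \qquad \norm{g_i}^2 \ge 2vk - 8w\sqrt{k} \qquad (i = 1,2,3)
    \end{equation*}
    has probability at least $1/2$.

    The second set of inequalities, together with $8w/v < 9$, shows that $\varphi \le e^{9\sqrt{k}}(\sqrt3\,\pi e v)^{-2k}$ on $Q$. So $\vol(Q) \ge \frac12 e^{-9\sqrt{k}}(\sqrt3\,\pi e v)^{2k}$. The three vectors $g_i+s/3$ sum to $s$, so the first set of inequalities shows that $Q+(s/3,s/3) \subseteq P_s$.
\end{proof}

Averaging over translates turns this volume into a count of lattice points with no further loss. Define
\begin{equation}
\label{eqn:constants}
    K = \frac{4\pi e w(1+\eta)}{3\sqrt{15}} \qquad \text{and} \qquad \rho = \frac{9}{4\sqrt5}\left(\frac{v}{w(1+\eta)}\right)^2.
\end{equation}

\begin{lemma}
\label{lem:count}
    There is an absolute constant $C$ such that, for every $k \in \N$, there are sets $X,Y \subseteq \Lambda \cap B_{41\sqrt{k}}$ and $Z \subseteq \Gamma \cap B_{41\sqrt{k}}$ with the following properties.
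    \begin{enumerate}[label=\textup{(\alph*)}]
        \item Each of $X,Y,Z$ has at most $e^{C\sqrt{k}}K^k$ elements.
        \item At least $e^{-C\sqrt{k}}(K^2\rho)^k$ triples $(x,y,z) \in X \times Y \times Z$ satisfy $x+y+z \in \Gamma_{\min}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $D = \{3p+3q\omega : 0 \le p,q < 1\}^k$. This is a fundamental domain for $(3\cE)^k$, and $D \subseteq B_{3\sqrt{k}}$. Choose $a,b \in D$ independently and uniformly at random, and set
    \begin{equation*}
        X = \{x \in \Lambda : x+a \in B_R\}, \quad Y = \{y \in \Lambda : y+b \in B_R\}, \quad Z = \{z \in \Gamma : z-a-b \in B_R\}.
    \end{equation*}
    Since $R^2 \le 10wk < 35^2k$, all three sets lie in $B_{41\sqrt{k}}$. Lemmas~\ref{lem:points} and~\ref{lem:lattice}~(a) give (a) for every choice of $a$ and $b$.

    Let $\Delta$ be the number of triples in (b), and fix $s \in \Gamma_{\min}$. For $x,y \in \Lambda$, the vector $z = s-x-y$ lies in $\Gamma$, and $z-a-b = s-(x+a)-(y+b)$. So the triples with sum $s$ correspond to the pairs $(x,y) \in \Lambda^2$ with $(x+a,y+b) \in P_s$. As $(3\cE)^k \subseteq \Lambda$, the point $(a,b)$ is uniformly distributed modulo $\Lambda^2$. The expected number of these pairs is therefore $\vol(P_s)/(\det\Lambda)^2$. Summing over $s$ and using Lemmas~\ref{lem:volume} and~\ref{lem:lattice}, we obtain
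    \begin{equation*}
        \mathbb{E}\,\Delta \ge \frac{|\Gamma_{\min}|}{2}\, e^{-9\sqrt{k}}\, \frac{(\sqrt3\,\pi e v)^{2k}}{(\det\Lambda)^2}
        \asymp e^{-9\sqrt{k}} \left(\frac{3}{\sqrt5} \cdot \frac34 \cdot \Bigl(\frac{4\pi e v}{3\sqrt{15}}\Bigr)^2\right)^k
        = e^{-9\sqrt{k}}(K^2\rho)^k.
    \end{equation*}
    Any choice of $a,b$ with $\Delta \ge \mathbb{E}\,\Delta$ satisfies (b).
\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

The next lemma is the labelling argument of~\cite[Lemma~3.1]{Goe}, stated for arbitrary vertex sets.

\begin{lemma}
\label{lem:graph}
    Let $\Lambda,\Gamma$ be given by Lemma~\ref{lem:lattice}, let $r \ge 1$, and let $X,Y \subseteq \Lambda \cap B_r$ and $Z \subseteq \Gamma \cap B_r$. Suppose that $\Delta$ triples in $X \times Y \times Z$ have their sum in $\Gamma_{\min}$. Then some $W_4$-free tripartite graph $G$, whose classes are disjoint copies of $X,Y,Z$, has $t(G) \ge \Delta/(13r^2)^3$.
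\end{lemma}

\begin{proof}
    Assume that $\Delta > 0$. For vertices $p,q$ in different classes, put
    \begin{equation*}
        \ell(p,q) = \norm{p}^2+\norm{q}^2+4\inner{p}{q}.
    \end{equation*}
    This is an integer of absolute value at most $6r^2$, so it takes at most $13r^2$ values. Moreover,
    \begin{equation}
    \label{eqn:labels}
        \ell(x,y)+\ell(y,z)+\ell(z,x) = 2\norm{x+y+z}^2.
    \end{equation}
    At least $\Delta/(13r^2)^3$ of the $\Delta$ triples share one value $(\ell_1,\ell_2,\ell_3)$ of $(\ell(x,y),\ell(y,z),\ell(z,x))$. By~\eqref{eqn:labels} and Lemma~\ref{lem:lattice}~(b), we have $\ell_1+\ell_2+\ell_3 = 2k$. Let the edges of $G$ be the pairs in $X \times Y$ with label $\ell_1$, the pairs in $Y \times Z$ with label $\ell_2$, and the pairs in $Z \times X$ with label $\ell_3$. Then $t(G) \ge \Delta/(13r^2)^3$. If $xyz$ is any triangle of $G$, then $x+y+z \in \Gamma$, and $\norm{x+y+z}^2 = k$ by~\eqref{eqn:labels}. Hence $x+y+z \in \Gamma_{\min}$.

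    Suppose that $G$ contains a copy of $W_4$ with centre $o$. Its rim alternates between the two classes not containing $o$. Call the rim vertices $p_1 \ne p_2$ in one class and $q_1 \ne q_2$ in the other. The four vectors $s_{ij} = o+p_i+q_j$ lie in $\Gamma_{\min}$ and satisfy $s_{11}+s_{22} = s_{12}+s_{21}$. But $s_{11} \notin \{s_{12},s_{21}\}$, which contradicts Lemma~\ref{lem:lattice}~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $C$ be the constant of Lemma~\ref{lem:count}. Given a large $n$, let $k$ be the largest integer with $3e^{C\sqrt{k}}K^k \le n$, so that $k = \log_K n - O(\sqrt{\log n})$. Apply Lemma~\ref{lem:graph} to the sets from Lemma~\ref{lem:count}, with $r = 41\sqrt{k}$, and add isolated vertices. This gives a tripartite $W_4$-free graph $G$ on $n$ vertices with
    \begin{equation*}
        t(G) \ge e^{-O(\sqrt{k})}(K^2\rho)^k = n^{2+\log\rho/\log K}\, e^{-O(\sqrt{\log n})}.
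    \end{equation*}
    It remains to evaluate the constants in~\eqref{eqn:constants}. We have $9/(4\sqrt5) = \sqrt{81/80}$ and $w/v = 1+1/2160$. Using $x-x^2/2 \le \log(1+x) \le x$ for $x \ge 0$, we get
    \begin{equation*}
        \log\rho \ge \frac12\left(\frac{1}{80}-\frac{1}{12800}\right) - \frac{1}{1080} - 2\eta > 0.005285.
    \end{equation*}
    Also $K = 352.95\ldots < e^{5.87}$. Hence $\log\rho/\log K > 0.005285/5.87 > 0.0009003$, and so $t(G) \ge n^{2.0009}$ when $n$ is large.
\end{proof}

For the upper bound we use the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}: for every $\varepsilon > 0$ there is $\delta > 0$ such that every $n$-vertex graph with at most $\delta n^3$ triangles has a set of at most $\varepsilon n^2$ edges containing an edge of every triangle. The partition into blocks of logarithmic size below is that of~\cite{CG}. We apply it only to the edges supplied by the removal lemma.

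\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Fix $\varepsilon > 0$, and let $G$ be a $W_4$-free graph on a set $V$ of $n$ vertices, with $n$ large. Since $t(G) = O(n^{5/2})$, there is a set $F$ of at most $\varepsilon n^2$ edges containing an edge of every triangle. So $t(G)$ is at most the number of ordered triangles $(x,y,z)$ with $xy \in F$.

    Let $k = \lfloor \frac14\log_2 n \rfloor$, and split $V$ into $m = \lceil n/k \rceil$ blocks of size at most $k$. For a block $P$ and a vertex $y$, let $S_P(y) = \{x \in P : xy \in F\}$. Fix a block $P$ and a nonempty set $S \subseteq P$, and let $U = \{y \in V : S_P(y) = S\}$. Then $S$ and $U$ are disjoint and completely joined in $G$. We count the ordered triangles $(x,y,z)$ with $x \in S$ and $y \in U$.

    Write $d(z)$ for the number of neighbours of $z$ in $U$. The vertices $z$ with $d(z) \le 1$ contribute at most $kn$ triangles. A vertex $z$ with $d(z) \ge 2$ has at most one neighbour in $S$, since otherwise it is the centre of a copy of $W_4$. So the sets
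    \begin{equation*}
        Z_x = \{z \in N(x) : d(z) \ge 2\} \qquad (x \in S)
    \end{equation*}
    are pairwise disjoint. For $x \in S$, both $U$ and $Z_x$ lie in $N(x)$, which spans no $4$-cycle. Thus two vertices of $U$ have at most one common neighbour in $Z_x$, and
    \begin{equation*}
        \sum_{z \in Z_x} d(z)^2 \le 2\sum_{z \in Z_x} d(z)\bigl(d(z)-1\bigr) \le 2|U|^2.
    \end{equation*}
    Two applications of the Cauchy--Schwarz inequality now show that the vertices $z$ with $d(z) \ge 2$ contribute
    \begin{equation*}
        \sum_{x \in S}\sum_{z \in Z_x} d(z) \le |U| \sum_{x \in S} \sqrt{2|Z_x|} \le |U|\sqrt{2n|S|}.
    \end{equation*}

    We sum over $P$ and $S$. Since $\sum_P\sum_y |S_P(y)| = 2|F| \le 2\varepsilon n^2$, one more application of Cauchy--Schwarz gives
    \begin{equation*}
        t(G) \le m2^kkn + \sqrt{2n}\sum_{P}\sum_{y \in V}\sqrt{|S_P(y)|} \le O(n^{9/4}) + 2\sqrt{\varepsilon m}\,n^2 = O\left(\sqrt{\varepsilon}\,\frac{n^{5/2}}{\sqrt{\log n}}\right),
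    \end{equation*}
    with an absolute implied constant once $n$ is large in terms of $\varepsilon$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
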